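\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
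\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\res}{res}

\title{Trianguline modularity in characteristic $p$ via close fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bellovin's modularity lifting theorem for trianguline Galois representations over a local field of characteristic $p$, and we remove its large image hypothesis. Modulo any power of the uniformizer, such a representation is locally the reduction of a potentially Barsotti--Tate representation over a highly ramified $p$-adic field, up to twist. Patching classical forms of weight two then gives an approximate overconvergent eigensystem, and compactness of $U_p$ gives an exact one.
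\end{abstract}

\maketitle

\section{Introduction}

Modularity lifting theorems recognize the Galois representations attached to modular forms by a local condition at $p$. For classical forms, the representation should be de Rham; for overconvergent forms of finite slope, it should be \emph{trianguline}. The second condition still makes sense over a coefficient field of characteristic $p$, and Bellovin \cite{bel3} proved a modularity lifting theorem in that setting. We give a short proof of it, in the following form:

\begin{thmintro}\label{thm:A}
Let $p\geq 5$, let $L$ be a local field of characteristic $p$, and let $\rho:\Gal_\Q\to\GL_2(\OO_L)$ be continuous, odd, and unramified outside $p$. Suppose that $\rb$ is modular, that $\rb|_{\Gal_{\Q(\zeta_p)}}$ is absolutely irreducible, and that $D_\rig(\rho|_{\Gal_{\Q_p}})$ has a triangulation with regular parameters. Then a twist of $\rho$ is attached to a point of the extended eigenvariety $\mathscr X_{\GL_2}$ of tame level $1$.
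\end{thmintro}

As in \cite[\S3.1]{bel3}, the space $\mathscr X_{\GL_2}$ lies over the space of weights $(\kappa_1,\kappa_2)$. We also show that the point can be chosen on the curve $\mathscr E$ where $\kappa_2=1$, unless $\rho$ is a twist of the constant representation $\rb\otimes L$. Its weight and $U_p$-eigenvalue are those predicted by the triangulation. Two further hypotheses are imposed in \cite[\S5.1]{bel3}: the image of $\rb$ contains $\SL_2(\F_p)$, and $\rb$ is not a twist of an extension of $1$ by the cyclotomic character. We use neither.

The Galois representations on the Coleman--Mazur eigencurve are trianguline by work of Kisin \cite{kis03} and Colmez \cite{col}, and Emerton \cite{eme} deduced a converse from the $p$-adic local Langlands correspondence. Andreatta--Iovita--Pilloni \cite{aip} and Johansson--Newton \cite{jn} added points of characteristic $p$ over the boundary of weight space. Bellovin constructed $(\varphi,\Gamma)$-modules at these points \cite{bel1} and triangulated them \cite{bel2}. Theorem~\ref{thm:A} is the converse, and we know of no earlier proof besides that of \cite{bel3}.

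That proof moves from $\rho$ to characteristic $0$ in a family. It builds pseudorigid trianguline varieties and their integral models, studies cyclic base change and the Jacquet--Langlands correspondence on eigenvarieties, and patches families of overconvergent forms. It then finds potentially Barsotti--Tate points near $\rho$, where Kisin's theorem \cite{kis09} applies. We keep this last idea, but we replace the families by congruences, using the fact that $\OO_L/u^n$ is also a quotient of the ring of integers of a $p$-adic field. There are three steps.
\begin{enumerate}
\item After a twist, $\rho|_{\Gal_{\Q_p}}\bmod u^n$ lifts to a potentially crystalline representation with Hodge--Tate weights $0,1$ over such a field. This takes one explicit cocycle and one contraction mapping.
\item The patched module of classical weight two forms has full support, so it has a rank one quotient at this lift. Modulo $u^n$ the patching variables kill the quotient, which therefore descends to tame level $1$.
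\item The second step works for any stable lattice in the coefficient system, and we take the image of the unit ball of a module of distributions. This places the eigensystem of $\rho\bmod u^n$ in a module independent of $n$ on which $U_p$ is compact, and we let $n\to\infty$.
\end{enumerate}

The deep input is the same as in \cite{bel3}, namely Kisin's theorem, which we use through Gee's construction of modular lifts \cite{gee}. We also use an elementary estimate of Liu--Wan--Xiao \cite{lwx}, the constructions of $D_\rig$ and of the eigenvariety, and standard results in characteristic $0$. No result of \cite{bel3} or \cite{eme} is used.

Several of the ideas are borrowed. Weight two points near the boundary are exploited in \cite{lwx} and \cite{jn2}, as well as in \cite{bel3}. Close local fields go back to Krasner and Deligne \cite{del}, although here they are fields of coefficients. Proving modularity one power of the uniformizer at a time is an idea of Khare; see \cite{kr}. Our cocycle computation follows the method of Colmez \cite{col} and Chenevier \cite{che} in characteristic $0$, and our contraction argument is a variant of \cite[Lemma 6.1.1]{ked}, which underlies the openness of the \'etale locus \cite{kl}. Hecke operators at $p$ are carried through patching in \cite{ceggps}, and for modular curves in \cite{bao}.

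Section~\ref{sec:local} contains the local approximation. Section~\ref{sec:oc} recalls overconvergent cohomology and prepares the passage to the limit. In Section~\ref{sec:patching} we patch and prove the theorem.

\subsection*{Notation}
Throughout, $p\geq5$. The cyclotomic character $\chi$ has Hodge--Tate weight $-1$, and $\Frob_\ell$ is a geometric Frobenius. We fix a topological generator $\gamma$ of $\Gamma=\Gal(\Q_p(\mu_{p^\infty})/\Q_p)$ and put $g=\chi(\gamma)$. A character of $\Z_p^\times$ is also viewed as a Galois character via $\chi$, and as a character of $\Q_p^\times$ trivial on $p$. The letter $F$ denotes a local field of residue characteristic $p$. The chosen uniformizer of every such field is called $u$, and $v(u)=1$. The valuation of a matrix is the least valuation of an entry.

\section{Trianguline representations and close fields}\label{sec:local}

\subsection{$(\varphi,\Gamma)$-modules}\label{subsec:phigamma}

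For a Laurent series $f=\sum_{i\in\Z}f_iX^i$ over $F$ and $t\geq0$, put $v_t(f)=\inf_i(v(f_i)+it)$. For an interval $J\subset[0,1/p]$ other than $\{0\}$, let $\RR_F^J$ be the ring of series such that $v(f_i)+it\to\infty$ as $|i|\to\infty$ for all positive $t\in J$, and whose coefficients are bounded if $0\in J$. If $J$ is compact, this is a Banach algebra for $v_J=\min_{t\in J}v_t$, and the minimum is attained at an endpoint. The Robba ring is $\RR_F=\bigcup_s\RR_F^{(0,s]}$. We write $\RR_F^+$ for its subring of power series, and $\RR_F^{\mathrm{int}}$ for its subring of series with coefficients in $\OO_F$; the latter is a discrete valuation ring with uniformizer $u$.

The $F$-linear operators defined by $\varphi(X)=(1+X)^p-1$ and $\gamma(X)=(1+X)^g-1$ satisfy $v_t(\varphi f)=v_{pt}(f)$ and $v_t(\gamma f)=v_t(f)$. We also have
\begin{equation}\label{eq:concave}
v_t(f)\geq (t/s)\,v_s(f)\qquad\text{if $v_0(f)\geq0$ and $0<t\leq s$.}
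\end{equation}

Let $r:\Gal_{\Q_p}\to\GL_2(\OO_F)$ be continuous. The $(\varphi,\Gamma)$-module $D_\rig(r)$ over $\RR_F$ has a basis in which the matrices of $\varphi$ and $\gamma$ lie in $\GL_2(\RR_F^{\mathrm{int}})$ and reduce modulo $u^n$ to those of Fontaine's \'etale $(\varphi,\Gamma)$-module of $r\bmod u^n$. This reduction, a module over $(\OO_F/u^n)(\!(X)\!)$, determines $r\bmod u^n$. Conversely, if $F$ has characteristic $0$, every $(\varphi,\Gamma)$-module with matrices in $\GL_2(\RR_F^{\mathrm{int}})$ arises in this way. These facts are due to Fontaine, Cherbonnier--Colmez and Kedlaya in characteristic $0$ (see \cite[\S1]{col}); in characteristic $p$, $D_\rig$ is constructed in \cite{bel1}.

For $\delta:\Q_p^\times\to F^\times$, let $\RR_F(\delta)$ have a basis vector on which $\varphi$ and $\gamma$ act by $\delta(p)$ and $\delta(g)$. A \emph{triangulation} with parameters $(\delta_1,\delta_2)$ is an exact sequence
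\[ 0\to\RR_F(\delta_1)\to D\to\RR_F(\delta_2)\to0. \]
In characteristic $p$, the parameters are \emph{regular} if $\delta_1\delta_2^{-1}\neq1,\chi$.

For the rest of this section, $L=\F(\!(u)\!)$ and $r:\Gal_{\Q_p}\to\GL_2(\OO_L)$ has a triangulation with regular parameters of the form
\begin{equation}\label{eq:param}
\delta_1(p)=\lambda,\quad \delta_2(p)=\lambda^{-1},\qquad \delta_1(z)=1,\quad \delta_2(z)=z^{-1}\kappa(z)^{-1}\quad(z\in\Z_p^\times).
\end{equation}
Put $\alpha=\lambda^2$ and $\beta=g\kappa(g)$. Regularity says that neither $(\alpha,\beta)$ nor $(\alpha,\kappa(g))$ equals $(1,1)$. In a basis adapted to the triangulation, $\varphi$ and $\gamma$ have matrices
\begin{equation}\label{eq:PG}
P=\delta_2(p)\begin{pmatrix}\alpha&x\\0&1\end{pmatrix},\quad G=\delta_2(g)\begin{pmatrix}\beta&y\\0&1\end{pmatrix},\qquad\text{where}\quad(\beta\gamma-1)x=(\alpha\varphi-1)y.
\end{equation}
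We call such a pair $(x,y)$ a \emph{cocycle}. By changing the second basis vector, we may add to it the \emph{coboundary} $((\alpha\varphi-1)f,(\beta\gamma-1)f)$ of any $f\in\RR_L$.

Let $A,B\in\GL_2(\RR_L^{\mathrm{int}})$ be the matrices of $\varphi,\gamma$ in an integral basis of $D_\rig(r)$ as above. There is a non-zero $\xi\in\RR_L^2$ with $A\varphi(\xi)=\lambda\xi$. If $v(\lambda)<0$, then \eqref{eq:concave} gives $v_t(\xi)\geq v_{pt}(\xi)+\frac12$ for small $t$, whereas $v_t(\xi)$ is bounded above as $t\to0$. Hence $\lambda\in\OO_L$.

\subsection{Close fields}\label{subsec:close}

For $m\geq1$, choose $t_m\in uW(\F)[u]$ whose image in $\F[u]$ is non-zero and congruent to $\kappa(1+p)-1$ modulo $u^m$. Let $\Phi_{p^m}$ be the cyclotomic polynomial, and set
\[ \OO_m=W(\F)[\![u]\!]/(\Phi_{p^m}(1+t_m)). \]
The relation has constant term $p$ and is congruent to $t_m^{p^{m-1}(p-1)}$ modulo $p$, so it is a unit times an Eisenstein polynomial of degree at least $m$. Thus $\OO_m$ is the ring of integers of a finite extension $E_m/\Q_p$, it has uniformizer $u$, and
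\[ \OO_m/u^m=\OO_L/u^m. \]
Let $\kappa_m:\Z_p^\times\to\OO_m^\times$ be the Teichm\"uller lift of $\kappa$ on $\mu_{p-1}$, and send $1+p$ to $1+t_m$. It has conductor $p^{m+1}$, and $\kappa_m\equiv\kappa\pmod{u^m}$.

For $b=\sum b_iu^i\in L$, put $\wt b=\sum[b_i]u^i\in E_m$, suppressing $m$ from the notation. This lift preserves valuations, and we apply it coefficientwise to series and matrices. For compact $J$, we say that $f_m\in\RR_{E_m}^J$ \emph{tends to $f\in\RR_L^J$ on $J$} if $v_J(f_m-\wt f)\to\infty$ as $m\to\infty$.

\begin{lemma}\label{lem:limits}
Limits on $J$ are compatible with sums, products, and $\gamma$. If $f_m\to f$ on $pJ$, then $\varphi f_m\to\varphi f$ on $J$. If matrices $V_m$ tend to $V\in\GL_2(\RR_L^J)$, then $V_m$ is invertible for large $m$ and $V_m^{-1}\to V^{-1}$.
\end{lemma}
\begin{proof}
If $b_j,c_j\in L$ satisfy $v(b_jc_j)\geq k$ and $b_jc_j\to0$, then $\sum\wt b_j\wt c_j$ agrees with the lift of $\sum b_jc_j$ modulo $u^{k+m}$. This handles sums and products. In particular $V_m\wt{V^{-1}}\to1$, and a geometric series handles inverses. For $\varphi$ and $\gamma$ we may treat each endpoint $t$ separately. At $t=0$, we use that they commute with reduction modulo $u^m$. At $t>0$, they are isometries and Laurent polynomials are dense, so it suffices to treat $f_m=f=X$, which is clear.
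\end{proof}

\subsection{Lifting the triangulation}

Let $\Sigma$ be the monoid of matrices $\tau=\smat abcd$ over $\Z_p$ with $p\mid c$, $p\nmid d$ and $\det\tau\neq0$. The following estimate will be used twice.

\begin{prop}[{\cite[Proposition 3.14]{lwx}}]\label{prop:lwx}
Let $\langle\cdot\rangle:\Z_p^\times\to\Z_p[\![T]\!]^\times$ be a continuous character with $\langle1+p\rangle=1+T$. For $\tau\in\Sigma$, the coefficients of the Mahler expansion
\[ \langle cz+d\rangle\binom{(az+b)/(cz+d)}{j}=\sum_{i\geq0}\Pi_{ij}(\tau)\binom zi \]
satisfy $\Pi_{ij}(\tau)\in(p,T)^{\max(i-j,0)}$.
\end{prop}

Both $\kappa$ and $\kappa_m$ are specializations of a single such character, and in each case $(p,T)$ maps into $(u)$.

The Colmez transform of $f\in\RR_F$ is the function $\wh f(z)=\res(f\cdot(1+X)^{z-1}dX)$ on $\Z_p$. Its $i$th Mahler coefficient is the coefficient of $X^{-i-1}$ in $f/(1+X)$. So the transform has kernel $\RR_F^+$, and its image is the space $\mathcal A$ of functions whose Mahler coefficients $b_i$ satisfy $\liminf v(b_i)/i>0$. The usual residue formulas give
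\[ \wh{(1+X)f}(z)=\wh f(z+1),\qquad \wh{\gamma f}(z)=g^{-1}\wh f(z/g),\qquad \wh{\varphi f}(z)=\mathbf 1_{p\Z_p}(z)\wh f(z/p). \]

Write $\kappa(d+pz)=\sum_ib_{d,i}\binom zi$ for $1\leq d\leq p-1$. Proposition~\ref{prop:lwx} with $j=0$ gives $v(b_{d,i})\geq i$, so
\[ x^\circ=\sum_{d=1}^{p-1}(1+X)^{-d}\,\varphi\Bigl((1+X)\sum_{i\geq0}b_{d,i}X^{-i-1}\Bigr) \]
is an integral element of $\RR_L^{[0,s_0]}$, where $s_0=p^{-2}$. Its transform is $\kappa\mathbf 1_{\Z_p^\times}$. Therefore $w=(\beta\gamma-1)x^\circ$ has transform zero and lies in $\OO_L[\![X]\!]$. The series $y^\circ=-\sum_{j\geq0}\alpha^j\varphi^j(w-w(0))$ converges $(u,X)$-adically, and
\[ (\beta\gamma-1)x^\circ-(\alpha\varphi-1)y^\circ=w(0). \]
It follows that for constants $c_0,c_1,c_2$, the pair $(c_0x^\circ+c_1,\,c_0y^\circ+c_2)$ is a cocycle if and only if
\begin{equation}\label{eq:linear}
c_0w(0)+(\beta-1)c_1=(\alpha-1)c_2.
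\end{equation}

\begin{lemma}\label{lem:normal}
Modulo coboundaries, every cocycle over $L$ has this form.
\end{lemma}
\begin{proof}
Let $\mathcal A_0\subset\mathcal A$ consist of the functions vanishing at $0$. In characteristic $p$, if $\phi\in\mathcal A_0$ has Mahler coefficients $(b_i)_{i\geq1}$, then $\phi(p^jz)$ has Mahler coefficients $(b_{p^ji})_{i\geq1}$. Hence $\sum_{j\geq0}\alpha^{-j-1}\phi(p^jz)$ converges to an element of $\mathcal A_0$, and the operator $\Theta\phi(z)=\alpha\phi(z)-\phi(pz)$ is bijective on $\mathcal A_0$.

The transform of the cocycle relation is
\begin{equation}\label{eq:transform}
\kappa(g)\wh x(z/g)-\wh x(z)=\alpha\mathbf 1_{p\Z_p}(z)\wh y(z/p)-\wh y(z).
\end{equation}
Taking $z=0$ shows that $(\wh x(0),\wh y(0))$ is a multiple of the non-zero vector $(\alpha-1,\kappa(g)-1)$. After subtracting the coboundary of a multiple of $1/X$, we have $\wh x,\wh y\in\mathcal A_0$. Next choose $f$ with $\wh f\in\mathcal A_0$ and $\Theta\wh f(z)=\wh x(pz)$, and subtract its coboundary. Now $\wh x$ vanishes on $p\Z_p$, and $\wh y$ is still in $\mathcal A_0$. Evaluating \eqref{eq:transform} at $pz$ gives $\Theta\wh y=0$, so $\wh y=0$. Then \eqref{eq:transform} gives $\wh x=c_0\kappa\mathbf 1_{\Z_p^\times}$ for some $c_0$.

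Thus $x-c_0x^\circ$ and $y-c_0y^\circ$ lie in $\RR_L^+$. On $X\RR_L^+$, the operator $\alpha\varphi-1$ has the inverse $-\sum_j\alpha^j\varphi^j$. So one more coboundary makes $x-c_0x^\circ$ constant. Then $(\alpha\varphi-1)(y-c_0y^\circ)$ is constant, and hence so is $y-c_0y^\circ$.
\end{proof}

From now on we take the cocycle in \eqref{eq:PG} to be of this form.

\begin{cor}\label{cor:lift}
For large $m$ there are trianguline $(\varphi,\Gamma)$-modules $D_m$ over $\RR_{E_m}$, with parameters \eqref{eq:param} for $(\wt\lambda,\kappa_m)$ in place of $(\lambda,\kappa)$, whose matrices $P_m,G_m\in\GL_2(\RR_{E_m}^{[0,s_0]})$ tend to $P,G$ on $[0,s_0]$.
\end{cor}
\begin{proof}
The construction of $x^\circ,w,y^\circ$ applies equally to $(\wt\lambda,\kappa_m)$, and gives series $x_m^\circ,w_m,y_m^\circ$ congruent to the original ones modulo $u^m$. The last two are power series, so they tend to $w$ and $y^\circ$ on $[0,s_0]$. Since the bound $v(b_{d,i})\geq i$ holds for every $m$, we also have $x_m^\circ\to x^\circ$. One of $\beta-1$ and $\alpha-1$ is non-zero. We may therefore lift two of the constants and solve \eqref{eq:linear} over $E_m$ for the third, obtaining solutions which tend to $(c_0,c_1,c_2)$. The resulting cocycles define the extensions $D_m$ \cite[\S2.1]{col}.
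\end{proof}

\subsection{Potentially crystalline approximations}

\begin{definition}
Let $\epsilon$ be a character of $\Z_p^\times$ of conductor $p^{m+1}$, $m\geq1$, with values in a $p$-adic field. A two-dimensional representation $r'$ of $\Gal_{\Q_p}$ has \emph{type $\epsilon$} if it is potentially crystalline with Hodge--Tate weights $0,1$, inertial type $1\oplus\epsilon^{-1}$, and determinant $\chi^{-1}\epsilon^{-1}$. We then write $\lambda(r')$ for the eigenvalue of $\varphi$ on the line $D_\cris(r')$.
\end{definition}

\begin{thm}\label{thm:local}
Fix $n\geq1$. For all large $m$, there is a representation $r_m:\Gal_{\Q_p}\to\GL_2(\OO_m)$ of type $\kappa_m$ such that $r_m\equiv r\pmod{u^n}$ and $\lambda(r_m)=\wt\lambda$.
\end{thm}
\begin{proof}
Choose $V\in\GL_2(\RR_L)$ with $V^{-1}P\varphi(V)=A$ and $V^{-1}G\gamma(V)=B$. Fix $0<s\leq s_0/p$ such that $V$ is invertible over $\RR_L^{(0,ps]}$ and $A,B$ are invertible over $\RR_L^{[0,ps]}$. Fix $C\geq0$ with $v_s(A^{\pm1})\geq-C$, and an integer $k$ with $k(p-1)s\geq2C+1$. We take $m$ large throughout and use Lemma~\ref{lem:limits} freely.

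\emph{Step 1: making Frobenius integral.} The matrices $P_m'=\wt V^{-1}P_m\varphi(\wt V)$ tend to $A$ on $[s,s]$, so $N_m=v_s(P_m'\wt A^{-1}-1)$ tends to infinity. For a matrix $Z$ over $\RR_{E_m}^{[s,s]}$, write $Z=Z^++Z^-$, where $Z^+$ collects the terms of degree at least $k$. Then
\[ v_s(\varphi Z^+)=v_{ps}(Z^+)\geq v_s(Z)+2C+1,\qquad v_{[0,s]}(Z^-)\geq v_s(Z)-ks. \]
By the first inequality, once $N_m\geq1$ the map
\[ Z\longmapsto (P_m'\wt A^{-1}-1)+P_m'\varphi(Z^+)\wt A^{-1}-Z^+Z^- \]
preserves the ball $v_s(Z)\geq N_m$ and raises the valuation of differences by at least $1$. Its fixed point satisfies $P_m'\varphi(1+Z^+)=(1+Z^+)(1+Z^-)\wt A$. Put $V_m=\wt V(1+Z^+)$ and $A_m=(1+Z^-)\wt A$. Then $V_m\to V$ on $[s,ps]$, $A_m\to A$ on $[0,s]$, and
\begin{equation}\label{eq:Vm}
V_m=P_m\varphi(V_m)A_m^{-1}
\end{equation}
on $[s,s]$. In particular, $A_m^{\pm1}$ are integral and $v_s(A_m^{\pm1})\geq-C$.

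If $V_m^{\pm1}$ converge on $[t,ps]$ with $t\leq s$, then \eqref{eq:Vm} shows that the same Laurent series converge on $[t/p,s]$. By induction, $V_m\in\GL_2(\RR_{E_m}^{(0,ps]})$. So $V_m$ defines a new basis of $D_m$, in which $\varphi$ has matrix $A_m$.

\emph{Step 2: the action of $\Gamma$.} In this basis, $\gamma$ has matrix $B_m=V_m^{-1}G_m\gamma(V_m)$, which tends to $B$ on $[s,ps]$. Since $\varphi$ and $\gamma$ commute, $Y_m=B_m-\wt B$ satisfies
\[ Y_m=A_m\varphi(Y_m)\gamma(A_m)^{-1}+Y_m',\qquad Y_m'=A_m\varphi(\wt B)\gamma(A_m)^{-1}-\wt B. \]
The matrices $Y_m'$ tend to $A\varphi(B)\gamma(A)^{-1}-B=0$ on $[0,s]$. By \eqref{eq:concave},
\[ v_t(Y_m)\geq\min\{v_{pt}(Y_m),v_{[0,s]}(Y_m')\}-2Ct/s\qquad(0<t\leq s). \]
Apply this successively with $t=s,s/p,s/p^2,\dots$. The losses sum to at most $4C$, so letting $t\to0$ in each coefficient gives
\[ v_0(Y_m)\geq\min\{v_{ps}(Y_m),v_{[0,s]}(Y_m')\}-4C. \]
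The right side tends to infinity with $m$. Thus $A_m$ and $B_m$ are integral and congruent to $A$ and $B$ modulo $u^n$; in particular they lie in $\GL_2(\RR_{E_m}^{\mathrm{int}})$. By \S\ref{subsec:phigamma}, $D_m=D_\rig(r_m)$ for some $r_m\equiv r\pmod{u^n}$.

\emph{Step 3: the type.} A trianguline module whose parameters have strictly increasing integer weights is de Rham \cite[Proposition 2.3.4]{bc}. Here the weights are $0$ and $1$, so $r_m$ is potentially semistable \cite{ber}. Its determinant is $\chi^{-1}\kappa_m^{-1}$. The first basis vector of the triangulation is fixed by $\Gamma$, so it lies in $D_\cris(r_m)^{\varphi=\wt\lambda}$. The inertial type is therefore $1\oplus\kappa_m^{-1}$. As these two characters are distinct, the monodromy operator vanishes.
\end{proof}

\section{Overconvergent cohomology}\label{sec:oc}

\subsection{Definitions}\label{subsec:ocdef}

Let $\kappa:\Z_p^\times\to\OO_F^\times$ be a continuous character. The monoid $\Sigma$ acts on functions on $\Z_p$ by $(\phi|\tau)(z)=\kappa(cz+d)\phi(\frac{az+b}{cz+d})$, and dually on measures. Let $(e_i)_{i\geq0}$ be the measures dual to the functions $u^i\binom zi$. Let $\DD_\kappa$ be the Banach space with orthonormal basis $(e_i)$, and let $\DD_\kappa^\circ$ be its unit ball. Specializing $\Pi_{ij}$ at $\kappa$, we have
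\begin{equation}\label{eq:action}
\tau e_i=\sum_ju^{j-i}\Pi_{ij}(\tau)e_j,
\end{equation}
so $\Sigma$ acts on $\DD_\kappa^\circ$ by Proposition~\ref{prop:lwx}. Up to conjugating $\Sigma$ by $\smat01p0$, the module $\DD_\kappa$ is the module $\DD_\kappa^{1/p}$ of \cite{jn}, for the norm with $|u|=1/p$.

For a $\Z_p[\Sigma]$-module $N$, write $H^1(N)=H^1(\Gamma_0(p),N)$. This functor is right exact, because $\Gamma_0(p)$ has a free normal subgroup of index prime to $p$. The algebra $\mathbb T=\Z_p[U_p,T_\ell:\ell\neq p]$ acts through the double cosets of $\smat p001$ and $\smat\ell001$. Given a homomorphism $\theta$ from $\mathbb T$ to an $\OO_F$-algebra, a \emph{$\theta$-functional} is an $\OO_F$-linear map $\phi$ to that algebra with $\phi(t\xi)=\theta(t)\phi(\xi)$ for all $t\in\mathbb T$.

Now take $F=L$. Then
\begin{equation}\label{eq:compact}
\smat{p^j}001e_i=u^{(p^j-1)i}e_{p^ji},
\end{equation}
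so the matrices $\nu_i=\smat pi01$, $0\leq i<p$, act compactly on $\DD_\kappa$. Evaluation on a finite set of generators makes the group cocycles $Z^1(\Gamma_0(p),\DD_\kappa)$ a Banach space, with unit ball $Z^1(\Gamma_0(p),\DD_\kappa^\circ)$. The operator $U_p$ lifts to a compact operator on it, given by
\[ (U_pc)(\tau)=\sum_i\nu_i\,c(\nu_i^{-1}\tau\nu_{i'}), \]
where $i'$ is determined by $\nu_i^{-1}\tau\nu_{i'}\in\Gamma_0(p)$. By Riesz theory, for $\lambda\neq0$ the space $H^1(\DD_\kappa)$ is the direct sum of a finite-dimensional generalized $\lambda$-eigenspace and a $\mathbb T$-stable subspace on which $U_p-\lambda$ is bijective. So if $\theta:\mathbb T\to\OO_L$ has $\theta(U_p)\neq0$, then $H^1(\DD_\kappa)$ has a $\theta$-eigenvector if and only if it has a non-zero $L$-valued $\theta$-functional. In that case we say that $\theta$ \emph{occurs in weight $\kappa$}.

The eigenvariety $\mathscr X_{\GL_2}$ lies over $\mathscr W=(\Spa\Z_p[\![(\Z_p^\times)^2]\!])^{\mathrm{an}}$. A pair $(\kappa\mu,\mu)$ of $L$-valued characters is a point of $\mathscr W$ exactly when $\kappa$ or $\mu$ has infinite order. By \cite[\S4]{jn}, the points of $\mathscr X_{\GL_2}$ of this weight are the finite slope eigensystems in the cohomology of $\DD_\kappa\otimes(\mu\circ\det)$. Twisting by $\mu\circ\det$ only multiplies $T_\ell$ by $\mu(\ell)$. Hence, if $\theta$ occurs in weight $\kappa$, its twist by any $\mu$ of infinite order is a point of $\mathscr X_{\GL_2}$; and if $\kappa$ has infinite order, $\theta$ itself is a point of $\mathscr E$.

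\begin{remark}\label{rem:boundary}
Compactly supported cohomology is used in \cite{bel3}. This makes no difference when $\theta\bmod u$ is not Eisenstein, since $\theta$ then does not occur in the boundary cohomology $H^1_\partial(\DD_\kappa)$. Indeed, a $\theta$-functional there is bounded, by Riesz theory. If non-zero, it could be scaled and reduced to a non-zero functional on $H^1_\partial(\DD_\kappa^\circ/u)$. But $\DD_\kappa^\circ/u$ is a union of finite representations of the Iwahori subgroup, whose boundary cohomology is Eisenstein.
\end{remark}

\begin{lemma}\label{lem:finite}
If $\theta$ occurs in a weight $\kappa:\Z_p^\times\to\OO_L^\times$ of finite order, then $\theta$ takes values in $\F$.
\end{lemma}
\begin{proof}
Here $\kappa$ is trivial on $1+p\Z_p$, so evaluation on the constant function is a $\Sigma$-equivariant map from $\DD_\kappa$ onto a character $L(\kappa)$ defined over $\F_p$. Its kernel $\DD'$ is the closed span of the $e_i$ with $i\geq1$. By \eqref{eq:compact}, $U_p^j$ has norm at most $|u|^{p^j-1}$ on $Z^1(\Gamma_0(p),\DD')$, so $U_p-\theta(U_p)$ is invertible there. A $\theta$-functional thus factors through $H^1(\F_p(\kappa))\otimes L$, where all eigenvalues are algebraic over $\F_p$.
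\end{proof}

\subsection{Integral structures}

The compactness of $U_p$ lets us detect an eigensystem modulo powers of $u$.

\begin{lemma}\label{lem:limit}
Let $\theta:\mathbb T\to\OO_L$ have $\lambda=\theta(U_p)\neq0$. If for every $n$ there is a surjective $\theta$-functional $H^1(\DD_\kappa^\circ)\to\OO_L/u^n$, then $\theta$ occurs in weight $\kappa$.
\end{lemma}
\begin{proof}
Let $Z=Z^1(\Gamma_0(p),\DD_\kappa^\circ)$. By compactness, $U_p=U'+u\lambda U''$ for endomorphisms $U',U''$ of $Z$ with $U'Z$ finitely generated over $\OO_L$. As $1-uU''$ is an automorphism of $Z$,
\[ \lambda Z=\lambda(1-uU'')Z\subset U'Z+(U_p-\lambda)Z. \]
Let $N$ be the largest quotient of $H^1(\DD_\kappa^\circ)$ on which $\mathbb T$ acts by $\theta$. It is a quotient of $Z/(U_p-\lambda)Z$, so $\lambda N$ is finitely generated. By hypothesis, no power of $u$ kills $\lambda N$. Hence $N[1/u]$, which is a quotient of $H^1(\DD_\kappa)$, is non-zero.
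\end{proof}

We now relate $\DD_\kappa^\circ$ to classical forms. Let $\epsilon$ have conductor $p^{m+1}$, $m\geq1$, and values in a $p$-adic field $E$. Let $\sigma_\epsilon$ be the dual of the space of $E$-valued functions on $\Z/p^m$. It has a basis of Dirac measures $[z]$, on which $\Sigma$ acts by $\tau[z]=\epsilon(cz+d)[\frac{az+b}{cz+d}]$. The stabilizer of $0\in\Z/p^m$ in $\Gamma_0(p)$ is conjugate to $\Gamma_0(p^{m+1})$ by $\smat{p^m}001$. Taking the coefficient of $[0]$ gives Shapiro's isomorphism
\[ H^1(\sigma_\epsilon)\cong H^1(\Gamma_0(p^{m+1}),\epsilon). \]
It respects the $T_\ell$, and it respects $U_p$ because $\nu_i[z]=[pz+i]$. By the Eichler--Shimura isomorphism, the non-Eisenstein eigensystems here are those of $S_2(\Gamma_0(p^{m+1}),\epsilon)$.

\begin{lemma}\label{lem:lattice}
Let $\kappa$ and $\kappa_m$ be as in \S\ref{subsec:close}, and let $n<m$. There are a $\Sigma$-stable $\OO_m$-lattice $\sigma^\circ\subset\sigma_{\kappa_m}$ and a $\mathbb T$-equivariant $\OO_L$-linear surjection $H^1(\DD_\kappa^\circ)\to H^1(\sigma^\circ)/u^n$.
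\end{lemma}
\begin{proof}
By Proposition~\ref{prop:lwx}, each coefficient in \eqref{eq:action} is a polynomial in $u$, $p/u$ and $T/u$ with coefficients in $\Z_p[\![T]\!]$. Its specializations at $\kappa$ and $\kappa_m$ agree modulo $u^{m-1}$, so $\DD_\kappa^\circ/u^n=\DD_{\kappa_m}^\circ/u^n$ as $\Sigma$-modules.

The functions on $\Z/p^m$ are spanned by $\zeta^z=\sum_i(\zeta-1)^i\binom zi$ for $\zeta\in\mu_{p^m}\subset\OO_m$. Since $v(\zeta-1)\geq1$, every $e_i$ takes integral values on the $\zeta^z$. Restriction therefore defines a bounded map $\DD_{\kappa_m}\to\sigma_{\kappa_m}$. It is equivariant and surjective, as one sees on Dirac measures, which span a dense subspace. Let $\sigma^\circ$ be the image of $\DD_{\kappa_m}^\circ$. Then $\DD_\kappa^\circ$ surjects onto $\sigma^\circ/u^n$, and we apply the right exact functor $H^1$.
\end{proof}

\section{Patching and modularity}\label{sec:patching}

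\subsection{Set-up}

Fix a modular representation $\rb:\Gal_\Q\to\GL_2(\F)$ which is unramified outside $p$ and absolutely irreducible on $\Gal_{\Q(\zeta_p)}$. We assume that $\F$ contains the eigenvalues of all elements of its image. A twist of $\rb$ comes from a cusp form of level $1$ and weight at most $p+1$, so in fact $p\geq11$, and the extra conditions at $p=5$ in our references do not concern us.

Until \S\ref{subsec:modularity}, we work with a single finite extension $E/\Q_p$, with ring of integers $\OO$ and residue field $\F$, and a single character $\epsilon:\Z_p^\times\to\OO^\times$ of conductor $p^{m+1}$, $m\geq1$. We assume that $\rb|_{\Gal_{\Q_p}}$ has a lift of type $\epsilon$. All deformations have determinant $\chi^{-1}\epsilon^{-1}$. We need the following known results.

\begin{thm}\label{thm:inputs}
\begin{enumerate}
\item The framed lifts of $\rb|_{\Gal_{\Q_p}}$ of type $\epsilon$ are the $\overline\Q_p$-points of a reduced $\OO$-flat quotient $R_\loc$ of the framed deformation ring. It is equidimensional of dimension $5$, and $R_\loc[1/p]$ is regular. There is an element $\boldsymbol\lambda\in R_\loc[1/p]$ whose value at each such lift $r'$ is $\lambda(r')$.
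\item Every irreducible component of $\Spec R_\loc$ contains the restriction of a lift of $\rb$ attached to an eigenform in $S_2(\Gamma_0(p^{m+1}),\epsilon)$.
\end{enumerate}
\end{thm}

Part (1) is due to Kisin \cite[Theorem 2.5.5, \S2.7, Theorem 3.3.8]{kis08}; for $\boldsymbol\lambda$, see also \cite[Theorem 4.1]{ceggps}. Part (2) is \cite[Corollary 3.1.7]{gee}, applied to the dual of $\rb$ with ramification allowed only at $p$. As observed in \cite{gk}, its hypothesis (ord) holds by \cite{blgg}.

\subsection{Patched modules}

Fix any $\Sigma$-stable lattice $\sigma^\circ\subset\sigma_\epsilon$. Let $\m$ be the ideal generated by $u$ and the $T_\ell-\tr\rb(\Frob_\ell)$, and put $M=H^1(\sigma^\circ)_\m$, a direct summand of $H^1(\sigma^\circ)$. Choose a homomorphism $\rho^{\mathrm{univ}}$ representing the universal deformation of $\rb$ unramified outside $p$. Let $R$ be the largest quotient of the deformation ring over which $\rho^{\mathrm{univ}}|_{\Gal_{\Q_p}}$ is classified by a map $R_\loc\to R$. Then $R$ acts on $M$, with $\tr\rho^{\mathrm{univ}}(\Frob_\ell)$ acting as $T_\ell$.

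\begin{prop}\label{prop:patch}
There are an integer $h\geq1$ and local $\OO$-algebra homomorphisms
\[ S_\infty=\OO[\![y_1,\dots,y_{h+3}]\!]\longrightarrow R_\infty=R_\loc[\![x_1,\dots,x_{h-1}]\!]\longrightarrow R, \]
where the second map is a surjection of $R_\loc$-algebras and the composite kills the $y_i$, together with an $R_\infty[U_p]$-module $M_\infty$ such that:
\begin{enumerate}
\item $M_\infty$ is finite free over $S_\infty$, and $M_\infty/(y_1,\dots,y_{h+3})\cong M$ as $R_\infty[U_p]$-modules;
\item $U_p$ acts on $M_\infty[1/p]$ as $\boldsymbol\lambda$;
\item the support of $M_\infty$ is all of $\Spec R_\infty$.
\end{enumerate}
\end{prop}
\begin{proof}
This is the usual Taylor--Wiles--Kisin construction (see \cite{cdt} for modular curves with coefficients in a type). We check that it allows an arbitrary lattice and respects $U_p$.

By \cite[Proposition 3.2.5]{kis09}, there is an $h$ with the following property. For each $j\geq1$ there is a set $Q$ of $h$ primes $q\equiv1\pmod{p^j}$, at which $\rb(\Frob_q)$ has distinct eigenvalues, such that $R_Q^\square$ is a quotient of $R_\infty$. Here $R_Q$ is the analogue of $R$ allowing ramification at $Q$, and $R_Q^\square$ is its version framed at $p$, a power series ring in three variables over $R_Q$. Let $\Delta_Q$ be the maximal $p$-quotient of $\prod_{q\in Q}\F_q^\times$. Let $K_0(Q)\subset\GL_2(\wh\Z)$ be the subgroup of Iwahori level at $p$ and $Q$, and let $K^-(Q)$ be the kernel of the map $K_0(Q)\to\Delta_Q$ given by $ad^{-1}$. Choose an eigenvalue $\alpha_q$ of each $\rb(\Frob_q)$, and let $M_Q$ be the summand of $H^1(K^-(Q),\sigma^\circ)_\m$ on which every $U_q-[\alpha_q]$ is topologically nilpotent.

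The functor $N\mapsto H^1(K_0(Q),\sigma^\circ\otimes_\OO N)_\m$ on finitely generated $\OO[\Delta_Q]$-modules is exact, since $H^2$ vanishes and $H^0$ is Eisenstein. By Shapiro's lemma, its value on $\OO[\Delta_Q]$ is $H^1(K^-(Q),\sigma^\circ)_\m$. This module is therefore free over $\OO[\Delta_Q]$, with coinvariants $H^1(K_0(Q),\sigma^\circ)_\m$.

Pullback followed by projection identifies $M$ with the $(\alpha_q)$-summand of these coinvariants. To see this, add one prime $q$ at a time. No form which is Steinberg at $q$ contributes, so both sides are $\OO$-free of the same rank, and it suffices to prove injectivity modulo $u$. Pullback is injective because $q+1$ is a unit. Modulo $u$, the Iwahori--Hecke algebra at $q$ is the group algebra of $\Z^2\rtimes S_2$. The transposition fixes the classes pulled back and exchanges the two generalized eigenspaces of $U_q$, so projection is injective on these classes. Thus $M_Q$ is free over $\OO[\Delta_Q]$ with coinvariants $M$. All these maps commute with $U_p$.

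By local-global compatibility, including Saito's theorem at $p$ \cite{sai}, $R_Q$ acts on $M_Q$ compatibly with the usual map $\OO[\Delta_Q]\to R_Q$, and $U_p=\boldsymbol\lambda$ on $M_Q[1/p]$. Fix $e$ with $p^e\boldsymbol\lambda\in R_\loc$. Apply the pigeonhole argument in the proof of \cite[Proposition 3.3.1]{kis09} to the modules $R_Q^\square\otimes_{R_Q}M_Q$, including the endomorphism $U_p$ in each finite patching datum. The relation $p^eU_p=p^e\boldsymbol\lambda$ passes to the limit, and we obtain (1) and (2).

By (1), $M_\infty$ has depth $h+4=\dim R_\infty$, so its support is a union of irreducible components. These correspond to components of $\Spec R_\loc$. By Theorem~\ref{thm:inputs}(2), each component contains a characteristic $0$ point in the support of $M$. That point lies on no other component, since $R_\loc[1/p]$ is regular. This proves (3).
\end{proof}

We deduce a modularity lifting theorem modulo $u^n$ which requires only a \emph{local} lift.

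\begin{cor}\label{cor:modn}
Let $\rho_n:\Gal_\Q\to\GL_2(\OO/u^n)$ be a lift of $\rb$, unramified outside $p$, with determinant $\chi^{-1}\epsilon^{-1}$. Suppose that $\rho_n|_{\Gal_{\Q_p}}$ is the reduction of a representation $r':\Gal_{\Q_p}\to\GL_2(\OO)$ of type $\epsilon$. Define $\theta_n:\mathbb T\to\OO/u^n$ by $T_\ell\mapsto\tr\rho_n(\Frob_\ell)$ and $U_p\mapsto\lambda(r')$. Then for every $\Sigma$-stable lattice $\sigma^\circ\subset\sigma_\epsilon$, there is a surjective $\theta_n$-functional $H^1(\sigma^\circ)\to\OO/u^n$.
\end{cor}
\begin{proof}
After conjugating $\rho_n$ and $r'$, we may assume that $\rho_n$ is a specialization of $\rho^{\mathrm{univ}}$. It defines a map $R\to\OO/u^n$ whose restriction to $R_\loc$ is lifted by the point $r':R_\loc\to\OO$. By lifting the images of the $x_i$, we extend $r'$ to a homomorphism $\pi:R_\infty\to\OO$ lifting $R_\infty\to R\to\OO/u^n$.

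Since $M_\infty$ has full support, the finite $\OO$-module $M_\infty\otimes_{R_\infty,\pi}\OO$ has positive rank. Hence there is a $\pi$-linear surjection $\phi:M_\infty\to\OO$. As $\OO$ is torsion-free, $\phi\circ U_p=\lambda(r')\phi$. The $y_i$ vanish in $R$, so $\pi(y_i)\in u^n\OO$. Therefore $\phi\bmod u^n$ factors through $M$, and gives the required functional.
\end{proof}

\subsection{Modularity}\label{subsec:modularity}

Let $\rho$ be as in Theorem~\ref{thm:A}, with parameters $(\delta_1,\delta_2)$. We may enlarge $L$, so we assume that its residue field $\F$ is as large as required above. Twisting by the Galois character $\delta_1|_{\Z_p^\times}^{-1}$ preserves the hypotheses, and makes $\delta_1$ trivial on $\Z_p^\times$. By the Kronecker--Weber theorem, $\det\rho=\chi^{-1}\kappa^{-1}$ for a character $\kappa$ of $\Z_p^\times$. The parameters then have the form \eqref{eq:param}, with $\lambda=\delta_1(p)$.

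\begin{thm}\label{thm:precise}
The eigensystem $\theta$ given by $\theta(T_\ell)=\tr\rho(\Frob_\ell)$ and $\theta(U_p)=\lambda$ occurs in weight $\kappa$.
\end{thm}
\begin{proof}
Fix $n$. By Theorem~\ref{thm:local}, there is an $m>n$ such that $\rho|_{\Gal_{\Q_p}}\bmod u^n$, viewed over $\OO_m/u^n$, has a lift $r_m$ of type $\kappa_m$ with $\lambda(r_m)=\wt\lambda$. Apply Corollary~\ref{cor:modn} to $\rho\bmod u^n$ and the lattice $\sigma^\circ$ of Lemma~\ref{lem:lattice}. We obtain a surjective $\theta$-functional
\[ H^1(\DD_\kappa^\circ)\twoheadrightarrow H^1(\sigma^\circ)/u^n\twoheadrightarrow\OO_m/u^n=\OO_L/u^n. \]
Since $n$ is arbitrary, Lemma~\ref{lem:limit} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Theorem~\ref{thm:precise} and \S\ref{subsec:ocdef}, for any character $\mu:\Z_p^\times\to\OO_L^\times$ of infinite order, $\rho\otimes\mu^{-1}$ is attached to a point of $\mathscr X_{\GL_2}$ of weight $(\kappa\mu,\mu)$ and $U_p$-eigenvalue $\lambda$. This proves the theorem. If $\kappa$ has infinite order, we may instead take $\mu=1$, and the point lies on $\mathscr E$. If $\kappa$ has finite order, then $\tr\rho=\tr\rb$ by Lemma~\ref{lem:finite} and the Chebotarev density theorem, so $\rho\cong\rb\otimes L$ over $L$.
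\end{proof}

\end{document}
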